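# Strictly nonzero integer charges: optimal growth, rigidity, and the existence problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kopparty and Bhaskara Rao proved that the clopen algebra of every Cantor cube carries a permutation-invariant, strictly nonzero, integer-valued charge. Their construction uses a sequence growing faster than $2^{k^{11}}$. We show that the signed Fibonacci numbers suffice, prove a matching lower bound with the sharp constant, and classify all such charges of minimal order of growth. We also replace the factor $2^{(100k)^{10}}$ in their growth criterion by the asymptotically optimal $4^{k-2}+5k$. For general atomless Boolean algebras, we answer a question of Göbel and Bhaskara Rao negatively in ZFC. Under Martin's Axiom, we characterize the atomless algebras of size less than the continuum that carry a strictly nonzero integer charge.

## 1. Introduction

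A *charge* on a Boolean algebra is a finitely additive function into an abelian group. The group is $\mathbb Z$ unless stated otherwise. A charge is *strictly nonzero* (SNZ) if it vanishes only at $0$.

For an infinite set $Y$, let $\mathcal B_Y$ be the algebra of clopen subsets of $\{0,1\}^Y$. A charge $\mu$ on $\mathcal B_Y$ is *invariant* if it is invariant under permutations of $Y$. It is then determined by the numbers
$$p_k=\mu(\text{$k$ specified coordinates all equal }0),\qquad k\ge0,$$
and every sequence $(p_k)$ occurs. We call the sequence SNZ if its charge is SNZ.

### Previous results

Call $f:\{1,2,\dots\}\to[0,\infty)$ *sufficient* if every integer sequence satisfying
$$p_0\ne0,\qquad |p_k|>f(k)\sum_{i<k}|p_i|\quad(k\ge1)\tag{1}$$
is SNZ.

Göbel and Bhaskara Rao [GB] showed that every countable Boolean algebra has an SNZ charge. They also showed that an atomless algebra with an SNZ charge satisfies the countable chain condition (ccc) and has no uncountable chain. (We quote [GB] as reported in [KR].)

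Kopparty and Bhaskara Rao [KR] proved that $f(k)=2^{(100k)^{10}}$ is sufficient. Hence every $\mathcal B_Y$ has an invariant SNZ charge, with values in $\mathbb Z$ or in any nontrivial torsion-free group. We know of no later improvement. They left three problems open:

1. How small can a sufficient $f$ be?
2. Does every atomless ccc algebra without uncountable chains have an SNZ charge? This question goes back to [GB].
3. Is there a combinatorial characterization of the algebras with an SNZ charge?

### New results

Let $F_0=0,F_1=1,\dots$ be the Fibonacci numbers, and put
$$\varphi=\frac{1+\sqrt5}{2},\qquad \theta=\varphi^{-1},\qquad \mathcal O=\mathbb Z[\theta]=\mathbb Z+\mathbb Z\theta .$$
For $\gamma=a+b\theta\in\mathcal O$, define $\ell_\gamma:\mathcal O\to\mathbb Z$ and $S_\gamma\subseteq\mathbb Z$ by
$$\ell_\gamma(c+d\theta)=bc-ad,\qquad S_\gamma=\ell_\gamma\bigl(\mathcal O\cap(0,1)\bigr).$$
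Let $\beta$ be the product probability under which each coordinate is $0$ with probability $\theta$. Its values on $\mathcal B_Y$ lie in $\mathcal O$. Let $\delta_{\mathbf 0},\delta_{\mathbf 1}$ be the point masses at the two constant sequences.

**Theorem 1 (optimal growth and rigidity).** Let $Y$ be any infinite set.

**(a)** The sequence $p_k=(-1)^kF_{k+1}$ is SNZ.

**(b)** Every SNZ sequence satisfies $\limsup_k|p_k|/F_k>1$. The constant $1$ cannot be increased.

**(c)** The invariant SNZ charges on $\mathcal B_Y$ with $p_k=O(\varphi^k)$ are exactly the charges
$$\ell_\gamma\circ\beta+u\,\delta_{\mathbf 1}+v\,\delta_{\mathbf 0}\qquad(\gamma\in\mathcal O,\ u,v\in\mathbb Z)$$
for which
$$\ell_\gamma(1)+u+v\ne0\quad\text{and}\quad S_\gamma\cap\{0,-u,-v,-u-v\}=\varnothing.\tag{2}$$

The next theorem solves the first problem asymptotically.

**Theorem 2 (the optimal growth criterion).** The function $f(k)=4^{k-2}+5k$ is sufficient. Conversely, every sufficient $f$ satisfies
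$$f(k)\ge\Bigl(1-\frac4{k-1}\Bigr)4^{k-2}-k\qquad(k\ge5).$$

In particular, $f(k)=6^k$ is sufficient. This corrects a remark at the end of §3 of the arXiv version of [KR], which states, citing [GB], that no function $c^k$ is sufficient. What is true is that the *sequence* $p_k=c^k$ is never SNZ; see §2.

Call a Boolean algebra *special* if it is a countable union of sets of pairwise incomparable elements. A special algebra has no uncountable chain. The next theorem settles the second problem in ZFC. It also settles the third for atomless algebras of size less than $\mathfrak c=2^{\aleph_0}$, under Martin's Axiom (MA).

**Theorem 3 (general algebras).**

**(a)** Assume MA. An atomless Boolean algebra of cardinality less than $\mathfrak c$ has an SNZ charge if and only if it is ccc and special.

**(b)** In ZFC, there is an atomless, ccc, special Boolean algebra of cardinality $\mathfrak c$ with no SNZ charge.

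Thus the cardinality bound in (a) is sharp. We do not obtain a characterization for algebras of arbitrary size.

Finally, we determine the possible groups of values.

**Theorem 4.** For an abelian group $G$, the following are equivalent:

1. $NG\ne0$ for every integer $N\ge1$.
2. Every $\mathcal B_Y$ has an invariant $G$-valued SNZ charge.
3. Every $\mathcal B_Y$ has a $G$-valued SNZ charge.

## 2. The Fibonacci charge and a polynomial criterion

**Lemma 5.** Let $\nu$ be a strictly positive, finitely additive probability on a Boolean algebra, with values in $\mathcal O$. Then $\ell_\varphi\circ\nu$ is an SNZ charge.

*Proof.* Since $\varphi=1+\theta$, we have $\ell_\varphi(c+d\theta)=c-d$. The kernel of this additive map is $\mathbb Z\varphi$, which does not meet $(0,1]$. ∎

Write $z\mapsto z'$ for conjugation in $\mathcal O$, so that $\theta'=-\varphi$. Expanding gives $\ell_\gamma(z)=(\gamma z'-\gamma'z)/\sqrt5$. In particular,
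$$\ell_\gamma(\theta^k)=\frac{\gamma(-\varphi)^k-\gamma'\theta^k}{\sqrt5}.\tag{3}$$

**Proof of Theorem 1(a).** By Lemma 5, the invariant charge $\ell_\varphi\circ\beta$ is SNZ. By (3) and Binet's formula, its sequence is $\ell_\varphi(\theta^k)=(-1)^kF_{k+1}$. ∎

For $U\in\mathcal B_Y$, let $R_U(x)\in\mathbb Z[x]$ be the probability of $U$ when the coordinates are independently $0$ with probability $x$. Given $(p_k)$, let $L$ be the additive map on $\mathbb Z[x]$ with $L(x^k)=p_k$. The corresponding invariant charge is
$$\mu(U)=L(R_U).$$
Put
$$\mathcal P=\{R\in\mathbb Z[x]:0<R(x)<1\text{ for all }0<x<1\}.$$
The following lemma restates the known description of "partition polynomials" [DMY].

**Lemma 6.** The sequence $(p_k)$ is SNZ if and only if $L(1)\ne0$ and $L(R)\ne0$ for all $R\in\mathcal P$.

*Proof.* If $U$ is nonempty and proper, then $R_U\in\mathcal P$. It remains to show that every $R\in\mathcal P$ arises in this way.

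By a theorem of Hausdorff [PS, Part VI, Problem 49], a polynomial positive on $(0,1)$ has nonnegative coefficients in the basis $x^j(1-x)^{t-j}$, $0\le j\le t$, for all large $t$. Apply this to $R$ and $1-R$ to get
$$R=\sum_j w_jx^j(1-x)^{t-j},\qquad 0\le w_j\le\binom tj.$$
The $w_j$ are integers, because the change of basis is unitriangular. On $t$ fixed coordinates, choose $w_j$ patterns with exactly $j$ zeros, for each $j$. The union $U$ of these cylinders has $R_U=R$. ∎

For example, if $c\in\mathbb Z$, then $x^N(1-x)^N(x-c)^2\in\mathcal P$ for large $N$. So $p_k=c^k$ is not SNZ.

## 3. The lower bound and rigidity

Write $\|\cdot\|$ for the supremum norm on $[0,1]$. We repeatedly use $1-\theta=\theta^2$ and $1+\varphi=\varphi^2$.

### 3.1. Polynomials that peak at $\theta$

For $t\ge2$, put $m_t=\lfloor\theta t\rfloor$, $n_t=t-m_t$, and
$$W_t=x^{m_t}(1-x)^{n_t}\in\mathcal P,\qquad \Phi_t=\frac1{W_t(\theta)}=\varphi^{m_t+2n_t}.$$
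Each ratio $W_{t+1}/W_t$ is either $x$ or $1-x$.

With $\xi=m_t/t$, we have, for $0<x<1$,
$$\log\frac{W_t(\xi)}{W_t(x)}=t\int_\xi^x\frac{y-\xi}{y(1-y)}\,dy.$$
This is at least $2t(x-\xi)^2$. At $x=\theta$ it is $O(1/t)$, since $|\xi-\theta|<1/t$. Hence
$$\Phi_tW_t(x)\le\exp\bigl(O(1/t)-2t(x-\xi)^2\bigr).$$
It follows that
$$\Phi_t\|W_t\|\to1,\quad\text{and}\quad \Phi_tW_t\to0\text{ uniformly on }[0,1]\text{ outside each neighbourhood of }\theta.\tag{4}$$

**Lemma 7.** Let $g$ be continuous and strictly positive on $[0,1]$, and let $z\in\mathcal O$ satisfy $0<z<g(\theta)$. For every large $t$, there is $R\in W_t\mathbb Z[x]$ with $R(\theta)=z$ and $0<R<g$ on $(0,1)$.

*Proof.* Write $z\Phi_t=Q_t(\theta)$, where $Q_t\in\mathbb Z[x]$ has degree at most one. Conjugating gives $Q_t(-\varphi)=z'\Phi_t'\to0$. Therefore $Q_t/\Phi_t$ converges to $z(x+\varphi)/\sqrt5$. This limit is strictly positive on $[0,1]$ and equals $z$ at $\theta$.

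Take $R=W_tQ_t$. For large $t$ it is positive on $(0,1)$. By (4), $\|R/g\|\to z/g(\theta)<1$. ∎

**Lemma 8.** The set of triples $(R(0),R(\theta),R(1))$ with $R\in\mathcal P$ is
$$\{0,1\}\times\bigl(\mathcal O\cap(0,1)\bigr)\times\{0,1\}.$$

*Proof.* Clearly every such triple lies in this set. Let $z\in\mathcal O\cap(0,1)$. Lemma 7 with $g=1$ gives the triple $(0,z,0)$.

Next choose $N$ with $\theta^N<z$. Apply Lemma 7 with $g=1+x+\dots+x^{N-1}$ and target value $(z-\theta^N)/(1-\theta)\in\mathcal O$, obtaining $R_0$. Then $x^N+(1-x)R_0\in\mathcal P$ gives $(0,z,1)$. The other two cases follow from the symmetry $R\mapsto1-R$. ∎

### 3.2. Proof of Theorem 1(c)

The charge displayed in Theorem 1(c) corresponds to
$$L(R)=\ell_\gamma(R(\theta))+uR(0)+vR(1).\tag{5}$$
By (3), it has $p_k=O(\varphi^k)$. By Lemmas 6 and 8, it is SNZ exactly when (2) holds.

Conversely, let $(p_k)$ be SNZ with $|p_k|\le C\varphi^k$ for all $k$. We must prove (5). Extend $L$ linearly to $\mathbb R[x]$, and put $r_t=L(W_t)/\Phi_t$.

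**Step 1. We have $|r_t|\le C$, and for each fixed polynomial $Q$,**
$$L(W_tQ)/\Phi_t=r_tQ(-\varphi)+o(1).\tag{6}$$

The norm $\|\sum c_kx^k\|_\varphi=\sum|c_k|\varphi^k$ is submultiplicative, and $|L(P)|\le C\|P\|_\varphi$. Since $\|W_t\|_\varphi=\Phi_t$, we get $|r_t|\le C$.

The substitution $x=-\varphi y$ turns $(x+\varphi)W_t$ into
$$\pm\varphi\,\Phi_t\,y^{m_t}(1-y)(\theta^2+\theta y)^{n_t}.$$
The coefficients of $(\theta^2+\theta y)^n$ form a binomial distribution. By unimodality, the absolute values of the coefficients of $(1-y)(\theta^2+\theta y)^n$ sum to twice the largest binomial probability. This tends to $0$ as $n\to\infty$. Hence $\|(x+\varphi)W_t\|_\varphi=o(\Phi_t)$. Writing $Q=Q(-\varphi)+(x+\varphi)Q_1$ proves (6).

Now put $a_t=L(xW_t)$ and $b_t=L((1-x)W_t)$. These are nonzero integers with sum $L(W_t)$. By (6),
$$a_t/\Phi_t=-\varphi r_t+o(1),\qquad b_t/\Phi_t=\varphi^2r_t+o(1),\qquad |r_{t+1}|=|r_t|+o(1).\tag{7}$$
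Call $t$ *split* if $a_t$ and $b_t$ have opposite signs.

**Step 2. Every large $t$ is split and satisfies $|r_t|>1/3$.**

If $t$ is not split, then $|L(W_{t+1})|<|L(W_t)|$. Positive integers cannot decrease forever, so infinitely many $t$ are split.

If $t$ is split, the integer polynomial $W_t\cdot(|b_t|x+|a_t|(1-x))$ is positive on $(0,1)$ and is annihilated by $L$. By Lemma 6 it is not in $\mathcal P$, so
$$\max(|a_t|,|b_t|)\,\|W_t\|\ge1.$$
By (4) and (7), this gives $|r_t|\ge\varphi^{-2}-o(1)$. Since $\varphi^{-2}>1/3$, every large split $t$ has $|r_t|>1/3$.

For such $t$, (7) gives $|r_{t+1}|>1/4$. Applying (7) at $t+1$ then shows that $t+1$ is split. Induction completes this step.

**Step 3. With $D=x^2+x-1$, we have $L(W_tD)=0$ for every large $t$.**

Identify polynomials of degree at most two with their coefficient vectors in Euclidean $\mathbb R^3$. Consider the rank-two lattice
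$$\Lambda_t=\{Q\in\mathbb Z[x]:\deg Q\le2,\ L(W_tQ)=0\}.$$
Its covolume is the length of the primitive integer vector proportional to $(L(W_t),L(xW_t),L(x^2W_t))$. By Step 1, this is $O(\Phi_t)$. Let $\lambda_1\le\lambda_2$ be the successive minima of $\Lambda_t$. Minkowski's second theorem gives
$$\lambda_1\lambda_2\le\tfrac4\pi\operatorname{covol}(\Lambda_t)=O(\Phi_t).$$

By Step 2, the real span of $\Lambda_t$ contains
$$G_t=\Phi_t\,\frac{|b_t|x+|a_t|(1-x)}{|a_t|+|b_t|}.$$
By Step 2 and (7), $|b_t/a_t|\to\varphi$. So the endpoint values of $G_t/\Phi_t$ tend to $\theta^2$ and $\theta$. Thus, for large $t$,
$$\Phi_t/3\le G_t\le2\Phi_t/3\quad\text{on }[0,1].$$

Express $G_t$ in terms of two independent lattice vectors of length at most $\lambda_2$, and round its two coordinates to nearest integers. This gives $Q\in\Lambda_t$ within Euclidean distance $\lambda_2$ of $G_t$. In particular, $\|Q-G_t\|\le\sqrt3\,\lambda_2$.

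If $\lambda_2\le\Phi_t/10$, then $0<Q<0.9\,\Phi_t$ on $[0,1]$. For large $t$, (4) then gives $W_tQ\in\mathcal P$, contrary to Lemma 6. Hence $\lambda_2>\Phi_t/10$ for all large $t$, and therefore $\lambda_1=O(1)$.

We can thus choose nonzero $Q_t\in\Lambda_t$ from a fixed finite set of integer polynomials. By (6) and Step 2, $Q_t(-\varphi)\to0$. Finiteness forces $Q_t(-\varphi)=0$ for all large $t$. Since $D$ is the minimal polynomial of $-\varphi$, each such $Q_t$ is a nonzero integer multiple of $D$. This proves the step.

**Step 4. There are $t_0$ and $\gamma\ne0$ such that $L(R)=\ell_\gamma(R(\theta))$ for all $R\in W_{t_0}\mathbb Z[x]$.**

Choose $t_0$ so that Step 3 applies to all $t\ge t_0$, and put $W=W_{t_0}$. The polynomials $W_t/W$, $t\ge t_0$, have degrees $0,1,2,\dots$ and leading coefficients $\pm1$. So they form a $\mathbb Z$-basis of $\mathbb Z[x]$, and $L$ vanishes on $WD\,\mathbb Z[x]$.

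The map $Q\mapsto L(WQ)$ therefore factors through $\mathbb Z[x]/(D)\cong\mathcal O$, where $x\mapsto\theta$. Now $W(\theta)$ is a unit of $\mathcal O$, and every additive map $\mathcal O\to\mathbb Z$ is some $\ell_\gamma$. This gives the formula. Since $L(W)\ne0$, we have $\gamma\ne0$.

**Step 5. The remainder $J(R)=L(R)-\ell_\gamma(R(\theta))$ depends only on $R(0)$ and $R(1)$.**

Suppose that $d=J(M)\ne0$ for some $M=x^i(1-x)$ with $i\ge1$. By (3), the integers $\ell_\gamma(\theta^k)$ are eventually nonzero and alternate in sign. Choose $k$ so that $z=|d|\theta^k<1$ and $\ell_\gamma(\theta^k)$ has sign opposite to $d$. With $q=|\ell_\gamma(\theta^k)|$, we have $\ell_\gamma(z)=-qd$.

By Dini's theorem, $qM(1-W)^s\to0$ uniformly on $[0,1]$ as $s\to\infty$. Fix $s$ so that $E=qM(1-W)^s$ satisfies $0\le E<z$ on $[0,1]$. Lemma 7 gives $R_0\in W\mathbb Z[x]$ with
$$R_0(\theta)=z-E(\theta),\qquad 0<R_0<1-E\ \text{ on }(0,1).$$
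Then $R=E+R_0$ lies in $\mathcal P$, satisfies $R(\theta)=z$, and is congruent to $qM$ modulo $W\mathbb Z[x]$. By Step 4, $J(R)=qd$. Hence $L(R)=\ell_\gamma(z)+qd=0$, a contradiction.

Thus $J$ vanishes on $x(1-x)\mathbb Z[x]$. This ideal contains $R-R(0)(1-x)-R(1)x$ for every $R\in\mathbb Z[x]$. So (5) holds with $u=J(1-x)$ and $v=J(x)$. ∎

### 3.3. Proof of Theorem 1(b)

We may assume that the upper limit is finite. Then part (c) applies, and (3) gives $|p_k|/F_k\to|\gamma|$, where $\gamma\ne0$.

If $|\gamma|<1$, then $0=\ell_\gamma(|\gamma|)\in S_\gamma$, contrary to (2).

If $\gamma=\pm1$, then $\ell_\gamma(c+d\theta)=\mp d$, so $S_\gamma=\mathbb Z\setminus\{0\}$. The second condition in (2) forces $u=v=0$. The first then fails, because $\ell_\gamma(1)=0$. Hence $|\gamma|>1$.

For sharpness, take $\gamma=1+\theta^n$ with $n\ge1$ and $\gcd(n,6)=1$. Suppose a rational prime $q$ divides $\gamma$ in $\mathcal O$. It also divides $\gamma'$, so $-1=(\theta\theta')^n\equiv1\pmod q$, and $q=2$. But $\theta$ has order $3$ in $\mathcal O/2\mathcal O\cong\mathbb F_4$, so $3\mid n$, a contradiction.

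The two coordinates of $\gamma$ are therefore coprime, and $\ker\ell_\gamma=\mathbb Z\gamma$. This kernel does not meet $(0,1]$, so $\ell_\gamma\circ\beta$ is SNZ. Its sequence satisfies $|p_k|/F_k\to1+\theta^n$, which can be made arbitrarily close to $1$. ∎

## 4. Proof of Theorem 2

Let $T_n$ be the Chebyshev polynomial. For $n\ge1$, the polynomial $V_n=2^{1-2n}T_n(2x-1)$ is monic and has norm $2^{1-2n}$. Its roots are positive and sum to $n/2$. Hence its coefficient of $x^{n-j}$ has absolute value at most $(n/2)^j/j!$.

We use V. A. Markov's inequality at an endpoint [Ri]: if $Q$ is a real polynomial of degree at most $n$, then
$$\bigl|[x^i]Q\bigr|\le\|Q\|\cdot\bigl|[x^i]T_n(2x-1)\bigr|\qquad(0\le i\le n),\tag{8}$$
where $[x^i]$ denotes the coefficient of $x^i$.

**Sufficiency.** Let $f(k)=4^{k-2}+5k$ and assume (1). We check the criterion of Lemma 6. The only members of $\mathcal P$ of degree less than two are $x$ and $1-x$, and $L$ vanishes on neither.

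Let $R=\sum_{i\le k}b_ix^i\in\mathcal P$ have degree $k\ge2$. Write $R=\frac12+b_kV_k+Q$. Since $|b_k|\ge1$,
$$\deg Q\le k-1,\qquad \|Q\|\le|b_k|\bigl(\tfrac12+2^{1-2k}\bigr).$$
Put $e_j=(k/2)^j/j!$. Then $e_{j+1}\le(k/2)e_j$, and $e_{k-1}\ge1$ by the AM–GM inequality. Apply (8) to $Q$ with $n=k-1$, and add the contributions of $b_kV_k$ and of the constant $\frac12$. For $0\le j\le k-1$, this gives
$$|b_{k-1-j}|\le|b_k|\Bigl(4^{k-2}+\frac14+\frac k2+\frac12\Bigr)e_j\le|b_k|(4^{k-2}+k)e_j .$$

Let $\tau_j=e_j|p_{k-1-j}|$. For $1\le j\le k-1$, condition (1) gives
$$\frac{\tau_j}{\tau_{j-1}}\le\frac{k}{2jf(k-j)}\le\frac{k}{10j(k-j)}\le\frac12.$$
Thus $\sum_j\tau_j\le\tau_0+2\tau_1\le(1+k/f(k-1))|p_{k-1}|$. Since $4^{k-2}+k\le4f(k-1)$, we conclude that
$$\sum_{i<k}|b_ip_i|\le|b_k|(4^{k-2}+k+4k)|p_{k-1}|<|b_kp_k|.$$
Therefore $L(R)\ne0$.

**Necessity.** Let $n=k-1\ge4$. We use Kantorovich's device of rounding coefficients in the Bernstein basis.

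The polynomial $A=(1-T_n(1-2x))/2$ maps $[0,1]$ into $[0,1]$. It has $A(0)=0$, $A(1)=\eta\in\{0,1\}$, and leading coefficient $\pm4^{n-1}$. Put
$$\Sigma=\sum_{j=1}^{n-1}x^j(1-x)^{n-j},\qquad H=\eta x^n+\frac{1-x^n-(1-x)^n}{2},\qquad P=\Bigl(1-\frac4n\Bigr)A+\frac4nH.$$
Since $\binom nj\ge n$ for $0<j<n$, both $H$ and $1-H$ are at least $\frac n2\Sigma$ on $[0,1]$. Hence $2\Sigma\le P\le1-2\Sigma$ there.

In the basis $x^j(1-x)^{n-j}$, the two extreme coefficients of $P$ are the integers $0$ and $\eta$. Round the others to nearest integers. This gives $P^*\in\mathbb Z[x]$ with $|P^*-P|\le\Sigma/2$ on $[0,1]$. Since $0\le x^n(1-x)\le\Sigma$ there, we have
$$R=P^*+x^n(1-x)=-x^k+\sum_{i<k}b_ix^i\in\mathcal P.$$
Moreover,
$$|b_{k-1}|\ge\Bigl(1-\frac4n\Bigr)4^{n-1}-2-\frac{n-1}2-1\ge\Bigl(1-\frac4{k-1}\Bigr)4^{k-2}-k.$$

Suppose $f(k)<|b_{k-1}|$. Fix $p_0,\dots,p_{k-2}$ satisfying (1), let $p_{k-1}$ be large, and put $p_k=\sum_{i<k}b_ip_i$. As $p_{k-1}\to\infty$,
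$$|p_k|\Big/\sum_{i<k}|p_i|\longrightarrow|b_{k-1}|.$$
So (1) holds through index $k$ when $p_{k-1}$ is large enough. Continue the sequence subject to (1). Then $L(R)=0$, so $f$ is not sufficient. ∎

## 5. Proof of Theorem 3

### 5.1. Necessary conditions

We first strengthen the necessary conditions of [GB]. The second condition below is the $\sigma$-bounded chain condition of Horn and Tarski [HT].

**Lemma 9.** Let $B$ be atomless and have an SNZ charge $\mu$. Then $B$ is special. Moreover, $B\setminus\{0\}$ is a countable union of classes, each having a finite bound on the size of its pairwise disjoint subfamilies. In particular, $B$ is ccc.

*Proof.* If $x<y$, then $\mu(y)-\mu(x)=\mu(y\setminus x)\ne0$. So the fibres of $\mu$ witness that $B$ is special.

Every $x\ne0$ has subelements of both positive and negative charge. Otherwise $|\mu|$ would strictly decrease along an infinite strictly decreasing sequence below $x$.

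Assign to $x$ a pair $(a,b)$ of positive integers such that $x$ has subelements of charges $a$ and $-b$. Suppose $a+b$ pairwise disjoint elements receive the pair $(a,b)$. Choose subelements of charge $a$ in $b$ of them, and subelements of charge $-b$ in the other $a$. Their join is nonzero and has charge $0$, a contradiction. ∎

### 5.2. Proof of part (a)

Necessity is Lemma 9. Assume MA, and let $B$ be ccc and special with $|B|<\mathfrak c$. Fix a colouring $\chi:B\to\omega$ under which distinct comparable elements have different colours. By Lemma 5, it suffices to construct a strictly positive $\mathcal O$-valued probability on $B$.

Let $\mathbb P$ consist of all strictly positive $\mathcal O$-valued probabilities on finite subalgebras of $B$, ordered by extension. For each $b\in B$, the conditions whose domain contains $b$ form a dense set. Indeed, when $b$ splits an atom of weight $w$, we can give the two pieces the weights $\theta w$ and $\theta^2w$.

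If $\mathbb P$ is ccc, MA gives a filter meeting these $|B|$ dense sets. Its union is the required probability.

It remains to prove that $\mathbb P$ is ccc. If $B$ is countable, so is $\mathbb P$. Otherwise $\aleph_1<\mathfrak c$, and MA implies that $B$ has Knaster's property [J, Chapter 16]: every uncountable family of nonzero elements has an uncountable subfamily with pairwise nonzero meets.

Consider conditions $\nu_\alpha$, $\alpha<\omega_1$. After passing to an uncountable subfamily, we may enumerate the atoms of their domains as $a_1^\alpha,\dots,a_n^\alpha$, with $n$ fixed, so that:

- the weights $w_i=\nu_\alpha(a_i^\alpha)$ do not depend on $\alpha$;
- for each $I\subseteq\{1,\dots,n\}$, the colour $\chi(\bigvee_{i\in I}a_i^\alpha)$ does not depend on $\alpha$.

Applying Knaster's property $n$ times, we find two of these conditions whose atoms $(a_i)$ and $(b_i)$ satisfy $a_i\wedge b_i\ne0$ for every $i$. We show that they are compatible.

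Form a directed graph with an edge $i\to j$ when $i\ne j$ and $a_i\wedge b_j\ne0$. We claim that *every edge lies on a directed cycle*. Given $i\to j$, let $I$ be the set of vertices reachable from $j$, including $j$. No edge leaves $I$, so
$$\bigvee_{l\in I}a_l\le\bigvee_{l\in I}b_l.$$
The two sides have the same colour, so they are equal. Since $a_i$ meets $b_j$, it meets the left side. Thus $i\in I$, which proves the claim.

Choose a directed cycle through each edge, and let $c_{ij}$ count the chosen cycles that use $i\to j$. Then $c_{ij}>0$ exactly on edges, and $\sum_jc_{ij}=\sum_jc_{ji}$ for each $i$. With $\varepsilon=\theta^N$ for large $N$, define
$$\nu(a_i\wedge b_j)=\varepsilon c_{ij}\quad(i\ne j),\qquad \nu(a_i\wedge b_i)=w_i-\varepsilon\sum_jc_{ij}.$$
These weights lie in $\mathcal O$ and are positive exactly on the nonzero meets. Both the $i$th row and the $i$th column sum to $w_i$. So $\nu$ is a common extension of the two conditions. ∎

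### 5.3. Proof of part (b)

We use an algebra associated with the specializing poset of Baumgartner, Malitz and Reinhardt [BMR], applied to a classical non-special tree. The ccc argument and the final diagonal argument are standard, and we include them for completeness.

Let $\mathbb T$ be the set of injections $t:\alpha\to\omega$ with $0<\alpha<\omega_1$, ordered by extension. It has cardinality $\mathfrak c$. It has no uncountable chain, since the union of a chain is an injection into $\omega$.

Let $K$ be the set of all subsets of $\mathbb T$ whose members are pairwise incomparable. Let $B$ be the algebra of subsets of $K$ generated by the sets
$$E_t=\{X\in K:t\in X\}\qquad(t\in\mathbb T).$$
The sets $E_t$ are nonempty and distinct, so $|B|=\mathfrak c$. If $s\ne t$ are comparable, then $E_s\cap E_t=\varnothing$. Each $b\in B$ has a finite *support* $S\subseteq\mathbb T$, meaning that $X\in b\iff X\cap S\in b$ for all $X\in K$.

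**$B$ is atomless.** Let $X\in b$, and let $S$ support $b$. Choose a node $t$ of length one that is incomparable with every member of $S$. Both $X\cap S$ and $(X\cap S)\cup\{t\}$ belong to $b$. So $E_t$ splits $b$.

**$B$ is ccc.** Let $b_\alpha\ne\varnothing$, $\alpha<\omega_1$, have finite supports $S_\alpha$. Choose $X_\alpha\in b_\alpha$ with $X_\alpha\subseteq S_\alpha$. We may assume that the $S_\alpha$ form a $\Delta$-system with root $\Delta$, and that $X_\alpha\cap\Delta$ is constant. We may also assume that the pairwise disjoint sets $Z_\alpha=X_\alpha\setminus\Delta=\{t_1^\alpha,\dots,t_n^\alpha\}$ have the same size.

It suffices to find $\alpha\ne\zeta$ such that every member of $Z_\alpha$ is incomparable with every member of $Z_\zeta$. For then $X_\alpha\cup X_\zeta\in b_\alpha\cap b_\zeta$.

Suppose there is no such pair. Fix an ultrafilter $\mathcal U$ on $\omega_1$ containing all cocountable sets. Each node has only countably many predecessors. So, for fixed $\alpha$ and all but countably many $\zeta$, some member of $Z_\zeta$ extends a member of $Z_\alpha$. Hence there are $i,j$, depending on $\alpha$, such that
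$$\{\zeta:t_i^\alpha\subseteq t_j^\zeta\}\in\mathcal U.$$
Uncountably many $\alpha$ give the same pair $(i,j)$. Any two of the corresponding nodes $t_i^\alpha$ have a common extension, so they are comparable. These nodes form an uncountable chain, a contradiction.

**$B$ is special.** Fix an injection $\iota:\mathbb T\to\mathbb R$. For each $b\in B$, choose a support $S=\{t_1,\dots,t_n\}$ and pairwise disjoint rational intervals $I_i\ni\iota(t_i)$. Colour $b$ by the tuple $(I_1,\dots,I_n)$ together with the following finite data: for each $A\subseteq\{1,\dots,n\}$, whether $\{t_i:i\in A\}$ belongs to $K$, and whether it belongs to $b$. There are countably many colours.

Suppose $b\subseteq b'$ have the same colour, with chosen supports $S$ and $S'$. Put $\Delta=S\cap S'$. The bijection $\pi:t_i\mapsto t_i'$ fixes $\Delta$ pointwise, because the intervals are disjoint. For $X\subseteq S$, we have $X\in K\iff\pi X\in K$ and $X\in b\iff\pi X\in b'$. In particular, $b$ and $b'$ agree on subsets of $\Delta$.

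Let $X\in K$ with $X\subseteq S$. Since $X\cap S'=X\cap\Delta=\pi X\cap S$, we have
$$X\in b\ \Rightarrow\ X\in b'\ \Rightarrow\ X\cap\Delta\in b'\ \Rightarrow\ X\cap\Delta\in b,$$
$$X\cap\Delta\in b\ \Rightarrow\ \pi X\in b\ \Rightarrow\ \pi X\in b'\ \Rightarrow\ X\in b.$$
So $\Delta$ supports $b$. Transporting by $\pi$, it also supports $b'$. Hence $b=b'$.

**$B$ has no SNZ charge.** Suppose it has one. Applying Lemma 9 to the sets $E_t$ gives a countable colouring of $\mathbb T$ with no infinite monochromatic chain. Refine the colour of each node by the finite number of its predecessors that have the same colour. This gives a map $c:\mathbb T\to\omega\setminus\{0\}$ that is injective on every chain. Put $c(\varnothing)=0$.

Define recursively $g(\alpha)=c(g{\restriction}\alpha)$ for $\alpha<\omega_1$. By induction, every $g{\restriction}\alpha$ is injective, so the recursion is well defined. It produces an injection $\omega_1\to\omega$, which is impossible. ∎

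## 6. Proof of Theorem 4

Lemma 6 holds, with the same proof, for charges with values in any abelian group.

$(1)\Rightarrow(2)$. If $G$ has an element of infinite order, use Theorem 1(a). Otherwise $G$ is a torsion group whose element orders are unbounded. Choose $p_0\ne0$. Given the finite subgroup $G_{k-1}=\langle p_0,\dots,p_{k-1}\rangle$, choose $p_k$ of order greater than $4^k|G_{k-1}|$.

If $R\in\mathcal P$ has degree $k$, then by (8) its leading coefficient $b$ satisfies $1\le|b|\le4^k$. If $L(R)=0$, then $bp_k\in G_{k-1}$, so $b|G_{k-1}|p_k=0$. This contradicts the choice of $p_k$.

$(2)\Rightarrow(3)$ is immediate.

$(3)\Rightarrow(1)$. Suppose $NG=0$, and let $\mu$ be any $G$-valued charge on $\mathcal B_Y$. Colour each $A\subseteq Y$ of size at most $N$ by the charge of the event that all coordinates in $A$ vanish. If $Y$ is sufficiently large in terms of $N$ and $|G|$, the Erdős–Rado theorem [J, Chapter 9] gives an $N$-element set $Z\subseteq Y$ on whose subsets the colour depends only on cardinality.

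By inclusion–exclusion, the $N$ cylinders on $Z$ with exactly one zero all have the same charge. Their union is nonempty and has charge $0$. So $\mathcal B_Y$ has no $G$-valued SNZ charge. ∎
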